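\documentclass[oneside,11pt]{amsart}
\usepackage[a4paper,width=170mm,top=27mm,bottom=27mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\pt}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vare}{\varepsilon}
\newcommand{\HH}{\mathrm{H}}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness of weak solutions of the ZK equation]
{Uniqueness of finite-mass weak solutions of the Zakharov--Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that distributional solutions of the Zakharov--Kuznetsov equation in $L_t^\infty L^2(\R^d)$, $d=2,3$, are determined by their initial data. No time continuity, local smoothing or conservation law is assumed, and $L^2$ is the weakest Sobolev regularity at which the nonlinearity is a function. We show that every such solution belongs to a Bourgain space in which uniqueness is known. The proof estimates each frequency on short time intervals and lengthens these intervals in finitely many steps. Feedback from very high frequencies is controlled by a high--low modulation decomposition, following an idea of Luo and Zheng. We also show that the statement is false for $d=4$.
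\end{abstract}

\maketitle

\section{Introduction}
We study real-valued solutions of the Zakharov--Kuznetsov (ZK) equation
\begin{equation}\label{zk}
\pt_tu+\pt_x\Delta u+\pt_x(u^2)=0,\qquad (x,y)\in\R\times\R^{d-1},
\end{equation}
where $\Delta$ is the Laplacian of $\R^d$. A \emph{weak solution} on an interval $I$ is a function $u\in L^\infty(I;L^2(\R^d))$ that satisfies \eqref{zk} in distributions. For $d\le4$ the equation gives $\pt_tu\in L^\infty_tH^{-4}$. Hence $u$ has a weakly continuous representative, which defines $u(t)$ for every $t\in I$.

\begin{theorem}\label{main thm}
Let $d\in\{2,3\}$ and let $u,v$ be weak solutions of \eqref{zk} on $I$. If $u(t_0)=v(t_0)$ for some $t_0\in I$, then $u=v$ on $I$.
\end{theorem}

Every weak solution is therefore the global solution constructed in \cite{Kinoshita,HK}. In particular, it is continuous in $L^2$ and conserves mass. The theorem does not extend to the next dimension.

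\begin{theorem}\label{thm 4d}
For $d=4$ there are data of arbitrarily small $L^2$-norm from which two different weak solutions of \eqref{zk} on $[0,1]$ emanate.
\end{theorem}

\subsection{Historical background}
Equation \eqref{zk} was introduced in \cite{ZK} as a model for ion-acoustic waves in a magnetized plasma. It is a multidimensional version of the Korteweg--de Vries (KdV) equation. Its Cauchy theory goes back to Faminskii \cite{Faminskii} for $d=2$ and to Linares and Saut \cite{LinaresSaut} for $d=3$. The regularity was lowered to $H^s$, $s>(d-1)/2$, in \cite{RibaudVento,GrunrockHerr,MolinetPilod}. Kinoshita \cite{Kinoshita} then reached $s>-1/4$ for $d=2$, and Herr and Kinoshita \cite{HK} reached $s>(d-4)/2$ for $d\ge3$. This gives global well-posedness in $L^2$ for $d=2,3$.

These $L^2$ solutions are unique within a Bourgain space. Solutions obtained by compactness are not known in advance to lie in such a space. Whether uniqueness holds without auxiliary conditions is Kato's question of \emph{unconditional uniqueness} \cite{Kato}.

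For KdV the question was answered in $L^2$ by Zhou \cite{Zhou} on the line and by Babin, Ilyin and Titi \cite{BIT} on the circle. Zhou's theorem is the case $d=1$ of Theorem \ref{main thm}. Molinet and Zhu \cite{MolinetZhu} recently obtained $L^2$ results for fractional KdV equations on the line. In several dimensions, the unconditional results we know for KdV-type equations need positive regularity; see for instance \cite{GuoMolinet} for KP-I. In the opposite direction, non-unique singular solutions of the KP equations are constructed in \cite{Radu}. We know of no earlier uniqueness theorem for finite-mass weak solutions of \eqref{zk} in either dimension.

\subsection{New challenges at the level of the mass}
The one-dimensional proofs use the fact that the KdV resonance function factorizes, and is large unless one frequency is small. For \eqref{zk} the resonance function vanishes on a large set. This is why the bilinear estimates of \cite{Kinoshita,HK} are difficult, and those estimates apply only to functions already known to lie in a Bourgain space.

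A second difficulty is specific to $L^2$. Two waves of very high frequency $M$ can produce a forcing at a fixed frequency $N$. The definition of a weak solution bounds their product in $L^1$, but with no rate of decay as $M\to\infty$. Such a forcing could in principle persist, and Theorem \ref{thm 4d} shows that in four dimensions it does.

\subsection{Strategy for proving the main result}
Our starting point is the work of Luo and Zheng \cite{LuoZheng} on the cubic Schr\"odinger equation in $H^{1/2}(\T^3)$. They first prove additional space-time bounds for an arbitrary distributional solution, by cutting each frequency at a frequency-dependent modulation. The low-modulation part behaves like a free wave on short intervals, and the high-modulation part is recovered from the equation. We apply this principle to \eqref{zk}. Frequency-dependent time intervals have a longer history, see \cite{BGT,KochTzvetkov,IKT}.

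A single decomposition is not enough here, so we iterate. The dispersive estimate shows that the frequency $N$ part of a weak solution has bounded Bourgain norm on intervals of length $N^{-\kappa}$, for some rather large $\kappa$. We prove that $\kappa$ can then be lowered by a fixed amount. Consider the forcing at frequency $N$ that comes from frequency $M$.

If $M$ is below a suitable power of $N$, we apply the estimates of \cite{Kinoshita,HK} on each interval of length $M^{-\kappa}$. Since these estimates hold below $L^2$, they gain enough to pay for the number of intervals.

If $M$ is larger, we use transversality instead. The high frequency wave travels at speed $M^2$, so within one interval it sweeps across the low frequency test function. This gains the factor $M^{\kappa/2-1}$.

For $d=2$ the initial value of $\kappa$ is below $2$, and these two arguments suffice. For $d=3$ it is slightly above $2$, and we need an independent source of decay in $M$. It comes from cutting at modulation $M^{7/4}$. The dispersive kernel is not integrable in time when $d=3$, so we estimate the high-modulation part by pairing a forward with a backward Duhamel integral. This is a version of the double Duhamel argument of \cite{CKSTT}; Goldberg \cite{Goldberg} uses a related idea for the Helmholtz equation. Unlike in \cite{LuoZheng}, we need no compactness of the trajectory, because $L^2$ is subcritical for $d\le3$.

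\subsubsection*{Outline of the paper}
Section \ref{sec2} derives Theorem \ref{main thm} from Propositions \ref{prop start} and \ref{prop step}, which are proved in Sections \ref{sec3} and \ref{sec4}. Section \ref{sec5} contains the four-dimensional counterexample.

\subsection{Notation}
The Fourier variable is $\zeta=(\xi,\eta)$. We set $\omega(\zeta)=\xi|\zeta|^2$ and write $S(t)=e^{it\omega(D)}$ for the free group. The letters $K,M,N\ge1$ denote dyadic numbers. The Littlewood--Paley projection $P_N$ has a real even symbol supported in $N/2\le|\zeta|\le2N$, or in $|\zeta|\le2$ if $N=1$. We abbreviate $u_N=P_Nu$ and $u_{\le N}=P_{\le N}u$. The Bourgain norm is
\[
\|f\|_{X^{s,c}}=\|\langle\zeta\rangle^s\langle\tau-\omega(\zeta)\rangle^c\widetilde f(\tau,\zeta)\|_{L^2},
\]
and $X^{s,c}(J)$ is the space of restrictions to a time interval $J$. Implicit constants may depend on the solution and on its interval of definition. They never depend on frequencies or subintervals.

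\section{Proof of Theorem \ref{main thm}}\label{sec2}
Throughout Sections \ref{sec2}--\ref{sec4} we fix
\[
(\sigma,\kappa_0)=\left(\tfrac6{25},\tfrac43\right)\quad\text{if }d=2,
\qquad
(\sigma,\kappa_0)=\left(\tfrac{49}{100},2+\tfrac1{200}\right)\quad\text{if }d=3.
\]
The only deep result we use is the following.

\begin{theorem}[{\cite{Kinoshita,HK}}]\label{thm bilinear}
Let $d=2$ and $s>-1/4$, or $d=3$ and $s>-1/2$. There are arbitrarily small $\vare>0$ for which
\[
\|\pt_x(fg)\|_{X^{s,-1/2+2\vare}}\lesssim\|f\|_{X^{s,1/2+\vare}}\|g\|_{X^{s,1/2+\vare}}.
\]
\end{theorem}

These are the main bilinear estimates of the two papers, in the customary form with modulation exponents close to $\pm1/2$ that their proofs provide. For $d=2$ the estimate is written in \cite{Kinoshita} after the linear change of variables of \cite{GrunrockHerr}. We take $s=-\sigma$, fix such an $\vare\le10^{-4}$, and put $b=1/2+\vare$.

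We need three standard properties of Bourgain spaces, see \cite[Section 2.6]{TaoBook}. Let $J=[t_1,t_2]$ with $|J|\le1$. First, if $(\pt_t+\pt_x\Delta)w=F$ on $J$, then
\begin{equation}\label{linear}
\|w\|_{X^{s,b}(J)}\lesssim\|w(t_1)\|_{H^s}+\|1_JF\|_{X^{s,b-1}}.
\end{equation}
Second, multiplication by $1_J$ is uniformly bounded on $X^{s,b-1}$, and it maps $X^{s,b-1+\vare}$ to $X^{s,b-1}$ with norm $O(|J|^\vare)$. Third, every $w\in X^{0,b}$ can be written as
\begin{equation}\label{transfer}
w(t)=\int_\R e^{it\lambda}S(t)f_\lambda\,d\lambda,
\qquad\int_\R\|f_\lambda\|_{L^2}\,d\lambda\lesssim\|w\|_{X^{0,b}}.
\end{equation}
Theorem \ref{thm bilinear} and the second property give
\begin{equation}\label{bilinear}
\|1_J\pt_x(fg)\|_{X^{-\sigma,b-1}}\lesssim|J|^\vare\|f\|_{X^{-\sigma,b}(J)}\|g\|_{X^{-\sigma,b}(J)}.
\end{equation}
If $f,g\in L^2(J\times\R^d)$, this holds for the pointwise product. Indeed, one applies it to $f_{\le M}g_{\le M}$, which tends to $fg$ in $L^1$.

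Let $u$ be a weak solution on $[0,T]$ with $T\le1$, and set $F_N=P_N\pt_x(u^2)$. For $\kappa>0$ we say that $u$ has property $\HH(\kappa)$ if
\[
\sup_N\ \sup_{J\subset[0,T],\ |J|\le N^{-\kappa}}\|1_JF_N\|_{X^{0,b-1}}<\infty.
\]
By \eqref{linear}, this property implies
\begin{equation}\label{window}
\|u_N\|_{X^{0,b}(J)}+N^\sigma\|u_N\|_{X^{-\sigma,b}(J)}\lesssim1
\qquad\text{whenever }|J|\le N^{-\kappa}.
\end{equation}
The theorem rests on the next two statements.

\begin{proposition}\label{prop start}
Every weak solution on $[0,T]$ has property $\HH(\kappa_0)$.
\end{proposition}

\begin{proposition}\label{prop step}
Let $\delta=\vare/10$ and $1/10\le\kappa\le\kappa_0$. A weak solution with property $\HH(\kappa)$ also has property $\HH(\kappa-\delta)$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main thm}]
The equation is invariant under time translations and under $(t,x)\mapsto(-t,-x)$. It is therefore enough to treat $I=[0,T]$ with $T\le1$ and $t_0=0$.

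Proposition \ref{prop start} and finitely many applications of Proposition \ref{prop step} give $\HH(1/10)$ for $u$. Cutting $[0,T]$ into $O(N^{1/10})$ intervals of length at most $N^{-1/10}$, we obtain
\[
\|1_{[0,T]}\pt_x(u^2)\|_{X^{-\sigma,b-1}}
\lesssim\sum_NN^{-\sigma}\|1_{[0,T]}F_N\|_{X^{0,b-1}}
\lesssim\sum_NN^{1/10-\sigma}<\infty.
\]
By \eqref{linear}, $u\in X^{-\sigma,b}([0,T])$. The same holds for $v$.

Suppose that $u(t_1)=v(t_1)$ and let $J=[t_1,t_2]\subset[0,T]$. From \eqref{linear} and \eqref{bilinear},
\[
\|u-v\|_{X^{-\sigma,b}(J)}\lesssim|J|^\vare\|u+v\|_{X^{-\sigma,b}([0,T])}\|u-v\|_{X^{-\sigma,b}(J)}.
\]
Thus $u=v$ on $J$ if $|J|$ is smaller than a constant independent of $t_1$. Finitely many such intervals cover $[0,T]$.
\end{proof}

\section{Proof of Proposition \ref{prop start}}\label{sec3}
A \emph{test wave of frequency $N$} is a function
\[
\phi(t)=\pt_xS(t)P_Nf,\qquad\|f\|_{L^2}\le1.
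\]
The first lemma reduces bounds for a forcing term to integrals against test waves. The second estimates the test waves.

\begin{lemma}[Duality]\label{lem duality}
Let $|J|\le1$ and $\|G\|_{L^\infty(J;L^1)}\lesssim1$. Suppose that
\[
\int_J\int_{\R^d}|\phi|\,|G|\lesssim N^{-1/500}
\]
for all test waves of frequency $N$. Then $\|1_JP_N\pt_xG\|_{X^{0,b-1}}\lesssim1$.
\end{lemma}

\begin{lemma}[Short-time estimates]\label{lem short}
If $|J|\le1$, a test wave of frequency $N$ satisfies
\begin{align}
\|\phi\|_{L^2(J;L^\infty)}&\lesssim N^{3/4}|J|^{1/12}&&(d=2),\label{str2}\\
\|\phi\|_{L^2(J;L^\infty)}&\lesssim N&&(d=3),\label{str3}\\
\|\phi\|_{L^2(J;L^2_xL^\infty_y)}&\lesssim N^{3/2}|J|^{1/3}&&(d=3).\label{mixed}
\end{align}
\end{lemma}

Estimate \eqref{mixed} will be needed only in Section \ref{sec4}.

\begin{proof}[Proof of Proposition \ref{prop start}]
Let $|J|\le N^{-\kappa_0}$. Since $u^2\in L^\infty_tL^1$, we have
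\[
\int_J\int|\phi|\,u^2\lesssim|J|^{1/2}\|\phi\|_{L^2(J;L^\infty)}\lesssim
\begin{cases}
N^{3/4}|J|^{7/12}\le N^{-1/36},&d=2,\\
N|J|^{1/2}\le N^{-1/400},&d=3.
\end{cases}
\]
Lemma \ref{lem duality} with $G=u^2$ finishes the proof.
\end{proof}

\subsection{The duality lemma}
\begin{proof}[Proof of Lemma \ref{lem duality}]
Write $F=1_JP_N\pt_xG$. Pairing $F$ with an element of $X^{0,b}$ and using \eqref{transfer}, we get $\|F\|_{X^{0,-b}}\lesssim N^{-1/500}$. Bernstein's inequality gives $\|F\|_{X^{0,0}}\lesssim N^{1+d/2}\le N^{5/2}$. Let $\theta=(2b-1)/b\le4\vare$. Then $b-1=-(1-\theta)b$, so H\"older's inequality yields
\[
\|F\|_{X^{0,b-1}}\le\|F\|_{X^{0,-b}}^{1-\theta}\|F\|_{X^{0,0}}^{\theta}
\lesssim N^{-1/1000+10\vare}\le1.\qedhere
\]
\end{proof}

\subsection{Short-time estimates}
Let $\mathcal K_N(t,x,y)$ be the convolution kernel of $-\pt_x^2P_N^2S(t)$. Bounds of the following kind are known, see \cite{LinaresSaut,RibaudVento}. We include the short proof.

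\begin{lemma}\label{lem kernel}
We have
\begin{equation}\label{decay}
\|\mathcal K_N(t)\|_{L^\infty}\lesssim N^{d+2}\langle N^3t\rangle^{-\frac{d-1}2-\frac13}.
\end{equation}
Moreover, for a large absolute constant $C$,
\begin{equation}\label{tail}
|\mathcal K_N(t,x,y)|\lesssim N^{d+2}\langle Nx\rangle^{-2}\qquad\text{if }|x|\ge CN^2|t|.
\end{equation}
\end{lemma}

\begin{proof}
The bound $N^{d+2}$ is immediate. Choose $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-2,2]$. Then $\mathcal K_N(t)=P_N^2\mathcal G(t)$, where $\mathcal G(t)$ has Fourier transform $\xi^2\chi(\xi/N)e^{it\omega}$. Evaluating the Gaussian integral in $\eta$ gives
\[
|\mathcal G(t,x,y)|\lesssim|t|^{-\frac{d-1}2}\sum_\pm
\left|\int_{\pm\xi>0}|\xi|^{\frac{5-d}2}\chi(\xi/N)e^{i\Phi(\xi)}\,d\xi\right|,
\qquad\Phi(\xi)=x\xi+t\xi^3-\frac{|y|^2}{4t\xi}.
\]
The two terms of $\Phi'''=6t+3|y|^2/(2t\xi^4)$ have the same sign, so $|\Phi'''|\ge6|t|$. Van der Corput's lemma bounds each integral by $CN^{(5-d)/2}|t|^{-1/3}$. Since $P_N$ is bounded on $L^\infty$, \eqref{decay} follows.

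If $|x|\ge CN^2|t|$, then $|\pt_\xi(x\xi+t\omega)|\ge|x|/2$ for $|\zeta|\le2N$. Also $|t\pt_\xi^k\omega|\lesssim|x|N^{1-k}$ there for $k\ge2$. Two integrations by parts in $\xi$ prove \eqref{tail}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem short}]
Let $Af=\pt_xS(t)P_Nf$, restricted to $t\in J$. The operator $AA^*$ is space-time convolution with $\mathcal K_N$. By Young's inequality and \eqref{decay},
\[
\|A\|^2_{L^2\to L^2_tL^\infty}\lesssim\int_{|t|\le|J|}\|\mathcal K_N(t)\|_{L^\infty}\,dt\lesssim
\begin{cases}
N^{3/2}|J|^{1/6},&d=2,\\
N^2,&d=3.
\end{cases}
\]
This proves \eqref{str2} and \eqref{str3}.

Now let $d=3$. We use \eqref{decay} for $|x|\le CN^{-1}\langle N^3t\rangle$ and \eqref{tail} for the remaining $x$, and find
\[
\int_\R\sup_y|\mathcal K_N(t,x,y)|\,dx\lesssim N^4\langle N^3t\rangle^{-1/3}\le N^3|t|^{-1/3}.
\]
Young's inequality in $(t,x)$ shows that $AA^*$ maps $L^2_{t,x}L^1_y$ to $L^2_{t,x}L^\infty_y$ with norm $O(N^3|J|^{2/3})$. This is \eqref{mixed}.
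\end{proof}

\section{Proof of Proposition \ref{prop step}}\label{sec4}
Assume $\HH(\kappa)$ with $1/10\le\kappa\le\kappa_0$. Bernstein's inequality gives $\|1_JF_N\|_{X^{0,b-1}}\lesssim N^{5/2}$ for every $J$, so only large $N$ matter. Since multiplication by $1_J$ is bounded on $X^{0,b-1}$, we may also assume that $J\subset[0,T]$ has the exact length
\[
|J|=N^{-\kappa+\delta}.
\]
Put $M_0=64N$ and $u_M^*=u_M+2u_{M/2}+2u_{M/4}$. For $M>M_0$, the Fourier supports show that $P_N(u_{\le M}^2-u_{\le M/2}^2)=P_N(u_Mu_M^*)$. Therefore
\begin{equation}\label{decomp}
F_N=P_N\pt_x(u_{\le M_0}^2)+\sum_{M>M_0}P_N\pt_x(u_Mu_M^*).
\end{equation}
The series converges in $L^2(J\times\R^d)$, because $\sum_M\|u_Mu_M^*(t)\|_{L^1}\lesssim\|u(t)\|_{L^2}^2$.

We estimate the terms of \eqref{decomp} by the following three lemmas. In each of them $M>M_0$, and $\phi$ is a test wave of frequency $N$.

\begin{lemma}[Nearby frequencies]\label{lem near}
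We have
\begin{align}
\|1_JP_N\pt_x(u_{\le M_0}^2)\|_{X^{0,b-1}}&\lesssim1,\label{near1}\\
\|1_JP_N\pt_x(u_Mu_M^*)\|_{X^{0,b-1}}&\lesssim N^{\delta-\sigma}(M/N)^{\kappa-2\sigma}.\label{near2}
\end{align}
\end{lemma}

\begin{lemma}[Distant frequencies]\label{lem far}
We have
\begin{align}
\|\phi\,u_M\|_{L^2(J\times\R^2)}&\lesssim|J|^{1/2}N^{3/2}M^{\kappa/2-1}&&(d=2),\label{far2}\\
\|\phi\,u_M\|_{L^2(J\times\R^3)}&\lesssim|J|^{1/3}N^{3/2}M^{-1}\max\{M^{\kappa/2},N^{3/2}\}&&(d=3).\label{far3}
\end{align}
\end{lemma}

\begin{lemma}[Very distant frequencies]\label{lem veryfar}
If $d=3$, then $\|\phi\,u_M\|_{L^2([0,T]\times\R^3)}\lesssim N^{5/2}M^{-1/12}$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop step}]
We split the series in \eqref{decomp} at $M=N^{m_*}$, where
\[
m_*=2-\tfrac23\kappa\quad(d=2),\qquad m_*=\tfrac{61}{20}-\tfrac56\kappa\quad(d=3).
\]
In both cases $10/9\le m_*\le4$, so $N^{m_*}>M_0$ for large $N$.

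\emph{The range $M\le N^{m_*}$.} Maximizing a quadratic polynomial in $\kappa$ gives
\[
(m_*-1)(\kappa-2\sigma)=
\begin{cases}
\frac23(1.5-\kappa)(\kappa-0.48)\le\frac23(0.51)^2,&d=2,\\[2pt]
\frac56(2.46-\kappa)(\kappa-0.98)\le\frac56(0.74)^2,&d=3.
\end{cases}
\]
Both bounds are smaller than $\sigma-1/40$. Hence, whatever the sign of $\kappa-2\sigma$, the right side of \eqref{near2} is at most $N^{\delta-1/40}$. There are $O(\log N)$ such terms. Together with \eqref{near1}, they contribute $O(1)$ to $\|1_JF_N\|_{X^{0,b-1}}$.

\emph{The range $M>N^{m_*}$.} Let $G=\sum_{M>N^{m_*}}u_Mu_M^*$, which is bounded in $L^\infty_tL^1$. By Cauchy--Schwarz,
\[
\int_J\int|\phi|\,|G|\lesssim\sum_{M>N^{m_*}}\Lambda_M,
\qquad\Lambda_M=|J|^{1/2}\|\phi\,u_M\|_{L^2(J\times\R^d)}.
\]
In view of Lemma \ref{lem duality}, it remains to prove
\begin{equation}\label{goal}
\sum_{M>N^{m_*}}\Lambda_M\lesssim N^{-1/500}.
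\end{equation}

Let $d=2$. By \eqref{far2}, $\Lambda_M\lesssim N^{\delta+3/2-\kappa}M^{\kappa/2-1}$. Since $\kappa\le4/3$, the series is geometric. Its sum is $O(N^{\delta+e})$, where
\[
e=\tfrac32-\kappa-m_*\left(1-\tfrac\kappa2\right)=-\tfrac16-\tfrac13(\kappa-1)^2.
\]
This proves \eqref{goal} for $d=2$.

Let $d=3$ and write $M=N^m$. By Lemma \ref{lem veryfar}, the terms with $m\ge36$ add up to $O(N^{-1/2})$. For $m_*<m<36$, estimate \eqref{far3} gives $\Lambda_M\lesssim N^{\delta+\max\{e_1,e_2\}}$ with
\[
e_1=3-\tfrac56\kappa-m,\qquad e_2=\tfrac32-\tfrac56\kappa-m\left(1-\tfrac\kappa2\right).
\]
The choice of $m_*$ gives $e_1\le-1/20$. If $\kappa\le2$, then $e_2$ is nonincreasing in $m$, so
\[
e_2\le-\tfrac{31}{20}+\tfrac{61}{40}\kappa-\tfrac5{12}\kappa^2\le-\tfrac3{20}.
\]
If $2<\kappa\le2+\frac1{200}$, then $e_2\le-\frac16+\frac{36}{400}\le-\frac1{20}$. These terms therefore add up to $O(N^{\delta-1/20}\log N)$, and \eqref{goal} follows.
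\end{proof}

We now prove the three lemmas.

\subsection{Nearby frequencies}
\begin{proof}[Proof of Lemma \ref{lem near}]
Cut $J$ into $O(N^\delta)$ intervals $J'$ of length at most $M_0^{-\kappa}$. On each $J'$, the bound \eqref{window} applies to all $u_K$ with $K\le M_0$. Since $P_N(u_{\le N/8}^2)=0$, we can write
\[
P_N(u_{\le M_0}^2)=P_N(fg),\qquad f=u_{\le M_0}-u_{\le N/8},\quad g=u_{\le M_0}+u_{\le N/8}.
\]
Summing \eqref{window} over $K$ gives $\|f\|_{X^{-\sigma,b}(J')}\lesssim N^{-\sigma}$ and $\|g\|_{X^{-\sigma,b}(J')}\lesssim1$. By \eqref{bilinear},
\[
\|1_{J'}P_N\pt_x(fg)\|_{X^{0,b-1}}\lesssim N^\sigma|J'|^\vare N^{-\sigma}\le N^{-\kappa\vare}.
\]
Since $\delta\le\kappa\vare$, summation over $J'$ proves \eqref{near1}.

For \eqref{near2}, cut $J$ into $O(|J|M^\kappa)$ intervals of length at most $M^{-\kappa}$. By \eqref{bilinear} and \eqref{window}, each interval contributes $O(N^\sigma M^{-2\sigma})$. The total is $O(N^{\sigma-\kappa+\delta}M^{\kappa-2\sigma})$, as claimed.
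\end{proof}

\subsection{Distant frequencies}
We use two classical consequences of the identity $\pt_\xi\omega=3\xi^2+|\eta|^2$. They are the local smoothing estimate \cite{Faminskii,RibaudVento} and the bilinear Strichartz estimate \cite{MolinetPilod}. For $M>M_0$ they read
\begin{align}
\|S(t)g_M\|_{L^\infty_xL^2_{t,y}}&\lesssim M^{-1}\|g_M\|_{L^2},\label{smoothing}\\
\|\phi\,S(t)g_M\|_{L^2(\R\times\R^d)}&\lesssim N^{\frac{d+1}2}M^{-1}\|g_M\|_{L^2}.\label{transversal}
\end{align}
To see \eqref{smoothing}, change variables from $\xi$ to $\omega$ for fixed $\eta$ and apply Plancherel's theorem in $(t,y)$. The Jacobian is comparable to $M^2$. For \eqref{transversal}, let $|\zeta|\ge M/2-2N$. On the ball $|\zeta_1|\le2N$, the $\xi_1$-derivative of $\omega(\zeta_1)+\omega(\zeta-\zeta_1)$ has constant sign and size $\gtrsim M^2$. Hence
\[
\int_{|\zeta_1|\le2N}\boldsymbol\delta_0\bigl(\tau-\omega(\zeta_1)-\omega(\zeta-\zeta_1)\bigr)\,d\zeta_1\lesssim N^{d-1}M^{-2},
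\]
where $\boldsymbol\delta_0$ is the Dirac mass. Cauchy--Schwarz and Plancherel give \eqref{transversal}, with one factor of $N$ coming from the derivative in $\phi$.

\begin{proof}[Proof of Lemma \ref{lem far}]
If $J'\subset J$ and $|J'|\le M^{-\kappa}$, then \eqref{transfer} and \eqref{window} turn \eqref{smoothing} and \eqref{transversal} into
\begin{equation}\label{onwindow}
\|1_{J'}u_M\|_{L^\infty_xL^2_{t,y}}\lesssim M^{-1},\qquad
\|\phi\,u_M\|_{L^2(J'\times\R^d)}\lesssim N^{\frac{d+1}2}M^{-1}.
\end{equation}
For $d=2$, we square the second bound and sum over $O(|J|M^\kappa)$ intervals. This gives \eqref{far2}.

Let $d=3$ and $\ell=\min\{M^{-\kappa},N^{-3}\}\le|J|$. Cut $J$ into intervals $J'$ with $\ell/2\le|J'|\le\ell$. The first bound in \eqref{onwindow} gives
\[
\|\phi\,u_M\|_{L^2(J'\times\R^3)}^2\lesssim M^{-2}\int_\R\sup_{t\in J',\,y}|\phi(t,x,y)|^2\,dx.
\]
By the Sobolev inequality on $J'$,
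\[
\sup_{t\in J',\,y}|\phi|^2\lesssim\ell^{-1}\int_{J'}\Bigl(\sup_y|\phi|^2+\ell^2\sup_y|\pt_t\phi|^2\Bigr)dt.
\]
Since $\ell\le N^{-3}$, the function $\ell\,\pt_t\phi$ is a bounded multiple of a test wave of frequency $N$. We sum over $J'$ and apply \eqref{mixed} to both terms. The result is
\[
\|\phi\,u_M\|_{L^2(J\times\R^3)}^2\lesssim M^{-2}\ell^{-1}N^3|J|^{2/3},
\]
which is \eqref{far3}.
\end{proof}

\subsection{Very distant frequencies}
This subsection concerns $d=3$ and does not use $\HH(\kappa)$. Let $w(t)=S(-t)u_M(t)$ for $t\in[0,T]$. Extend $w$ by $w(0)$ for $t<0$ and by $w(T)$ for $t>T$. Then $w$ is a bounded Lipschitz curve in $L^2$, and
\[
w'(t)=-1_{[0,T]}(t)\,S(-t)P_M\pt_x(u^2)(t).
\]
We measure the part of $u_M$ with modulation above $1/h$ by
\[
D(h)=\Bigl(\int_\R\|w(t+h)-w(t)\|_{L^2}^2\,dt\Bigr)^{1/2}.
\]

\begin{lemma}[High-modulation estimate]\label{lem high}
For $0<h\le1$ we have $D(h)^2\lesssim Mh^{2/3}$.
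\end{lemma}

\begin{proof}
For $r\ne r'$ in $[0,T]$, the bound \eqref{decay} gives
\[
|\langle w'(r),w'(r')\rangle|=|\langle\mathcal K_M(r'-r)*u^2(r),u^2(r')\rangle|\lesssim M|r-r'|^{-4/3}.
\]
Consider the product of two consecutive increments,
\[
B(t,h)=\langle w(t+h)-w(t),\,w(t)-w(t-h)\rangle.
\]
It vanishes for $t\notin[0,T]$, and
\[
|B(t,h)|\lesssim M\int_t^{t+h}\int_{t-h}^t(r-r')^{-4/3}\,dr'\,dr\lesssim Mh^{2/3}.
\]
Expanding the square gives $D(2h)^2=2D(h)^2+2\int B(t,h)\,dt$. Consequently,
\[
D(h)^2\le\tfrac12D(2h)^2+CMh^{2/3}.
\]
We iterate this $n$ times, where $1\le2^nh<2$. Since $w$ is bounded, $D(2^nh)\lesssim1$, and so
\[
D(h)^2\lesssim2^{-n}+M\sum_{j=0}^{n-1}2^{-j}(2^jh)^{2/3}\lesssim h+Mh^{2/3}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem veryfar}]
Let $h=M^{-7/4}$ and split $u_M=u_M^{\rm lo}+u_M^{\rm hi}$ on $[0,T]$, where
\[
u_M^{\rm lo}(t)=\frac1h\int_t^{t+h}S(t)w(r)\,dr.
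\]
By Lemma \ref{lem high},
\[
\|u_M^{\rm hi}\|_{L^2([0,T]\times\R^3)}\le\sup_{0<h'\le h}D(h')\lesssim M^{1/2}h^{1/3}=M^{-1/12}.
\]
Bernstein's inequality gives $\|\phi\|_{L^\infty}\lesssim N^{5/2}$, so $\phi\,u_M^{\rm hi}$ obeys the required bound.

For $t\in J_k=[kh,(k+1)h]$ we have the pointwise inequality
\[
|u_M^{\rm lo}(t)|\le\frac1h\int_{J_k\cup J_{k+1}}|S(t)w(r)|\,dr.
\]
Minkowski's inequality and \eqref{transversal} give $\|\phi\,u_M^{\rm lo}\|_{L^2(J_k\times\R^3)}\lesssim N^2M^{-1}$. Only $O(1/h)$ of these intervals meet $[0,T]$. Hence
\[
\|\phi\,u_M^{\rm lo}\|_{L^2([0,T]\times\R^3)}\lesssim N^2M^{-1}h^{-1/2}=N^2M^{-1/8},
\]
which completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm 4d}}\label{sec5}
Let $d=4$. One of the two solutions is a singular travelling wave. Its profile has the logarithmic singularity that Ni and Sacks \cite{NiSacks} used to disprove uniqueness for a semilinear heat equation.

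\begin{lemma}\label{lem soliton}
There are real functions $Q\in L^2(\R^4)\setminus H^1_{\rm loc}(\R^4)$ of arbitrarily small $L^2$-norm such that $\Delta Q-Q+Q^2=0$ in distributions.
\end{lemma}

\begin{proof}
For small $\lambda>0$, let $g$ solve
\[
g''+2g'+g^2=0,\qquad g(0)=\lambda,\qquad g'(0)=-\lambda^2/2.
\]
The function $p=(1/g)'$ satisfies $p'=1-2p+2p^2g$ and $p(0)=1/2$. While $0<g\le1/4$, we have $p'>0$ at $p=1/2$ and $p'<0$ at $p=1$. Thus $1/2\le p\le1$ for all $\rho\ge0$. It follows that $g(\rho)\sim(\lambda^{-1}+\rho)^{-1}$ and $|g'|\le g^2$.

Let $r=|(x,y)|$, and let $\chi$ be a smooth cutoff supported in $r<1$ and equal to $1$ near the origin. Set
\[
Q_0=\chi\,r^{-2}g(\log(1/r)).
\]
Then $\|Q_0\|_{L^2}^2\lesssim\int_0^\infty g^2\lesssim\lambda$, while $Q_0\notin L^4_{\rm loc}$. The equation for $g$ says that $\Delta Q_0+Q_0^2=0$ for small $r>0$. No point mass appears at the origin, because $r^3Q_0$ and $r^3\pt_rQ_0$ tend to zero there. Hence $E=\Delta Q_0+Q_0^2$ is a smooth function with $\|E\|_{L^2}\lesssim\lambda$.

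The function $Q=Q_0+\psi$ solves the desired equation if
\[
\psi=(1-\Delta)^{-1}(E-Q_0+2Q_0\psi+\psi^2).
\]
We have $H^1\subset L^4$ and $L^{4/3}\subset H^{-1}$. So for small $\lambda$ the right side is a contraction on a ball of radius $C\lambda^{1/2}$ in $H^1$. The fixed point gives $\|Q\|_{L^2}\lesssim\lambda^{1/2}$. Finally $Q\notin L^4_{\rm loc}$, and therefore $Q\notin H^1_{\rm loc}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm 4d}]
The function $u(t,x,y)=Q(x-t,y)$ is a weak solution with $u(0)=Q$, and $u\notin L^2_tH^1_{\rm loc}$. We construct a second solution that does lie in $L^2_tH^1_{\rm loc}$.

By \cite{HK}, real data in $H^1(\R^4)$ with sufficiently small $L^2$-norm have global solutions. These conserve mass and retain higher Sobolev regularity. Let $v^M$ be the smooth solution with datum $P_{\le M}Q$. Put $a(x)=\tanh x$, so that $a'=\beta^2$ with $\beta=\operatorname{sech}x$. Integration by parts gives Kato's smoothing identity for $v=v^M$:
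\[
\frac d{dt}\int av^2+\int a'\bigl(3(\pt_xv)^2+|\nabla_yv|^2\bigr)=\int a'''v^2+\frac43\int a'v^3.
\]
By the H\"older and Sobolev inequalities,
\[
\int a'|v|^3\le\|v\|_{L^2}\|\beta v\|_{L^4}^2\lesssim\|v\|_{L^2}\bigl(\|\beta\nabla v\|_{L^2}^2+\|v\|_{L^2}^2\bigr).
\]
If $\|Q\|_{L^2}$ is small, the gradient term can be absorbed. Thus $\beta\nabla v^M$ is bounded in $L^2([0,1]\times\R^4)$, uniformly in $M$.

The time derivatives $\pt_tv^M$ are bounded in $L^\infty_tH^{-4}$. By the Aubin--Lions and Arzel\`a--Ascoli theorems, a subsequence converges in $L^2_tL^2_{\rm loc}$, and weakly in $L^2$ at every time. The limit is a weak solution with datum $Q$. It belongs to $L^2_tH^1_{\rm loc}$, so it differs from $u$.
\end{proof}

\end{document}
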